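\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KK}{{\cal K}}
\newcommand{\PP}{{\cal P}}

\begin{document}

\begin{center}
{\Large\bf All symmetry constraints on CP violation in $B\to K+$ pions\\[2pt]
Pauli principle does not distinguish $B^\pm$ from $B^0$ decays\\[2pt]
Exact suppression factor $5/(n+3)$ and new CP null tests}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The constraints from flavor SU(3), the Pauli principle and Bose statistics on $B^+$ and $B^0$ decays to one kaon and $n-1$ pions are found for every $n$. Electroweak penguins, annihilation and all final state interactions are included. One family of sum rules ties the $I=3/2$ amplitudes to the $I=2$ amplitudes for $B\to n\pi$. We prove that there is no other constraint beyond isospin, even when CPT and unitarity are added. This identifies every combination of amplitudes in which symmetry forbids CP violation. There are 1, 2, 6, 15, 40 of them for $n=2,\dots,6$. The two for $K\pi\pi$ lie in the states of mixed permutation symmetry, which were thought to have no exact relation between tree and electroweak penguin. The smallest allowed $I=3/2$ rate, normalized to the $I=2$ pion rate, is $5/(n+3)$ of its two-body value, and the $I=3/2$ CP asymmetry obeys a corresponding sharp bound. The factor $1/4$ proposed by Lipkin for $B^+\to K^+\pi^0$ is excluded. Any allowed set of rates remains allowed when charged and neutral decays are interchanged, so these symmetries alone cannot explain why their CP asymmetries differ.
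\end{abstract}

\section{Introduction - Can a symmetry remove CP violation from charged $B$ decays?}

The direct CP asymmetry in one neutral $B$ decay is firmly established \cite{PDG},
\begin{equation}
A_{CP}(B^0\to K^+\pi^-)=-0.083\pm0.003 ,
\end{equation}
while the two charged decays give values close to zero,
\begin{equation}
A_{CP}(B^+\to K^+\pi^0)=0.027\pm0.012,\qquad
A_{CP}(B^+\to K^0\pi^+)=-0.003\pm0.015 .
\end{equation}
Lipkin \cite{Lipkin} proposed that symmetry accounts for this difference. The tree transition in $B^+$ decay leaves two identical $u$ quarks. He argued that the Pauli principle then forces the final state to have V-spin 2, and that this lowers the tree contribution to the $K^+\pi^0$ rate by a factor 4.

The proposal raises a definite question. Which amplitudes do flavor symmetry and the statistics of identical particles allow, and where do they forbid CP violation?

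For two mesons the constraints are known. The $I=3/2$ $K\pi$ amplitude has a single weak phase and is proportional to the $B^+\to\pi^+\pi^0$ amplitude \cite{GRL,NR,GPY}. Similar relations hold for $K^*\pi$ and $K\rho$ taken together \cite{GronauVP}. For three mesons the obvious extension fails \cite{DSS,Gronau03}. Relations between diagrams were found for the totally symmetric $K\pi\pi$ state, and it was concluded that the states of mixed symmetry have no exact relation of this kind \cite{IRL}. We know of no corresponding analysis for four or more mesons.

We answer the question for one kaon and any number of pions, by giving conditions on the amplitudes which are both necessary and sufficient.

\section{Model-independent description of decays to one kaon and $n-1$ pions}

\subsection{The weak Hamiltonian and the exchange of two antiquarks}

Let $O(\bar q_1\bar q_2q_3)=(\bar bq_1)_{V-A}(\bar q_3q_2)_{V-A}$ be the operator which turns $\bar b$ into $\bar q_1\bar q_2q_3$. Its parts symmetric and antisymmetric in the antiquark flavors are
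\begin{equation}
O_\pm(\bar q_1\bar q_2q_3)=\tfrac12\left[O(\bar q_1\bar q_2q_3)\pm O(\bar q_2\bar q_1q_3)\right].
\end{equation}
The tree operators are $Q_1=O(\bar u\bar su)$ and $Q_2=O(\bar s\bar uu)$. The Fierz identity gives the dominant electroweak penguin operators as $Q_9=\frac32Q_2$ and $Q_{10}=\frac32Q_1$, up to flavor triplets. We neglect $Q_7$ and $Q_8$, whose coefficients are small. In units of $G_F/\sqrt2$ the Hamiltonian is then \cite{NR,GPY}
\begin{equation}\label{H}
H=xO_++yO_-+\lambda_uP_u+\lambda_cP_c ,
\end{equation}
\begin{equation}
\begin{aligned}
x&=\lambda_u(c_1+c_2)-\tfrac32\lambda_t(c_9+c_{10})\ \propto\ e^{i\gamma}-q_+,\\
y&=\lambda_u(c_1-c_2)+\tfrac32\lambda_t(c_9-c_{10})\ \propto\ e^{i\gamma}+q_- .
\end{aligned}
\end{equation}
Here $\lambda_i=V_{ib}^*V_{is}$, the $c_i$ are Wilson coefficients and $q_+\approx q_-\approx0.65$. In (\ref{H}) the operators $O_\pm$ have flavors $\bar u\bar su$ and their SU(3) traces are removed, so they belong to a $\overline{15}$ and a $6$. The operators $P_u$ and $P_c$ collect all the triplets and have $\Delta I=0$.

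A bar will denote the CP conjugate decay, for which the $\lambda_i$ are complex conjugated. We need only two properties of the coefficients,
\begin{equation}\label{dets}
x\bar y-\bar xy\neq0,\qquad \lambda_u\bar\lambda_c-\bar\lambda_u\lambda_c\neq0 .
\end{equation}
The $\bar b\to\bar d$ Hamiltonian follows from $s\to d$, and its coefficient of $O_+$ is called $x_d$.

We call a set of amplitudes \emph{allowed} if it results from some SU(3) invariant choice of matrix elements of the four operators in (\ref{H}), consistent with Bose statistics. The Pauli principle for quarks is already contained in the Fierz identity and in the sum over all quark contractions used in Sec.~III.

\subsection{Isospin analysis}

Fix the momenta and helicities of $n$ mesons and call them slots $j=1,\dots,n$. Each slot holds a member of an octet, described by a traceless matrix $(M_j)_{ab}\sim q_a\bar q_b$. We need its blocks
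\begin{equation}
\pi_j=\begin{pmatrix}\pi_j^0/\sqrt2&\pi_j^+\\ \pi_j^-&-\pi_j^0/\sqrt2\end{pmatrix},\qquad
K_j=\begin{pmatrix}K_j^+\\ K_j^0\end{pmatrix}.
\end{equation}
The octets may be different, so $K$ and $\pi$ can also stand for $K^*$ and $\rho$. A final state is written as a polynomial, linear in the symbols of each slot. The monomials are orthonormal and their coefficients are the decay amplitudes. With these phases
\begin{equation}
I_+\pi^-=\sqrt2\,\pi^0,\qquad I_+\pi^0=-\sqrt2\,\pi^+,\qquad I_+K^0=K^+ .
\end{equation}

Bose statistics relates configurations with permuted momenta. For $n\ge3$ it does not restrict the flavor state at a generic configuration. For two mesons of the same octet it requires symmetry under exchange of the slots. The maps used below commute with permutations of the slots, so the results also hold separately for each type of permutation symmetry.

Two spaces of states will appear throughout:
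\begin{itemize}
\item $\KK$, the states of one kaon and $n-1$ pions with $I=I_3=3/2$;
\item $\PP$, the states of $n$ pions with $I=I_3=2$.
\end{itemize}
Let $\psi_\pm\in\KK$ be the states produced from $B^+$ by $O_\pm(\bar d\bar su)$. These operators are the $I_3=1$ partners of the $\Delta I=1$ terms in (\ref{H}). Define
\begin{equation}\label{N}
N=x\psi_++y\psi_-,\qquad \bar N=\bar x\psi_++\bar y\psi_- .
\end{equation}
Coupling the spectator, the nonstrange antiquark and the quark as three isodoublets gives the physical final states of $B^+$ and $B^0$ decay,
\begin{equation}\label{iso}
\Psi_u=\chi_u-N_{1/2}/\sqrt3,\qquad \Psi_d=\chi_d-N_{-1/2}/\sqrt3 .
\end{equation}
Here $\chi_u$ and $\chi_d$ have $I=1/2$, and $N_m$ is the member of the multiplet of $N$ with $I_3=m$.

In the same way let $R\in\PP$ be produced from $B^+$ by $x_dO_+(\bar d\bar du)$. No other operator reaches $I=2$, and the $I=2$ part of the physical $B^+\to n\pi$ state is $-R_1/2$. Apart from a common phase space factor, the $I=3/2$ rate of either $B^+$ or $B^0$ and the $I=2$ rate of $B^+$ are
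\begin{equation}\label{rates}
\Gamma_{3/2}=\|N\|^2/3,\qquad \Gamma_2=\|R\|^2/4 .
\end{equation}

\subsection{What the symmetries require and what they leave free}

Let $\Phi$ change the $\bar s$ in the kaon into $\bar d$, dropping the $\eta$ component:
\begin{equation}
\Phi:\qquad K_j^+\to\pi_j^+,\qquad K_j^0\to-\pi_j^0/\sqrt2 .
\end{equation}
It replaces $K_j$ by the second column of $\pi_j$. It commutes with $I_+$ and raises $I_3$ by $1/2$, so it maps $\KK$ into $\PP$.

The following results hold for all $n\ge3$, and for $n=2$ when both mesons belong to the same octet. They are proved in Sec.~III.

\begin{enumerate}
\item \emph{Sum rule.} All allowed amplitudes satisfy
\begin{equation}\label{SR}
\frac{\Phi N}{x}=\frac{\Phi\bar N}{\bar x}=\frac{R}{x_d}=\frac{\bar R}{\bar x_d} .
\end{equation}

\item \emph{There is no other constraint.} Every choice of $N,\bar N,R,\bar R$ satisfying (\ref{SR}) is allowed, together with any four $I=1/2$ states $\chi_u,\chi_d,\bar\chi_u,\bar\chi_d$.

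\item \emph{CP violation is forbidden only in the components of $\Phi N$.} A linear combination of $B^+$ amplitudes has the same modulus as its CP conjugate, for all allowed amplitudes, if and only if it is a linear function of $\Phi N$. The same holds for $B^0$. The numbers of independent combinations are
\begin{center}
\begin{tabular}{l|ccccc}
$n$&2&3&4&5&6\\ \hline
$I=3/2$ amplitudes&1&6&20&60&180\\
combinations without CP violation&1&2&6&15&40
\end{tabular}
\end{center}
None of them is the amplitude for a single charge mode.

\item \emph{Exact suppression factor.} The $I=3/2$ rate obeys
\begin{equation}\label{kappa}
\Gamma_{3/2}\ \ge\ \Gamma_\parallel\equiv\kappa_n\cdot\frac23\left|\frac{x}{x_d}\right|^2\Gamma_2,\qquad \kappa_n=\frac5{n+3},
\end{equation}
and its CP asymmetry obeys
\begin{equation}\label{cpb}
\frac{|\bar\Gamma_{3/2}-\Gamma_{3/2}|}{\bar\Gamma_{3/2}+\Gamma_{3/2}}\ \le\ 1-\frac{2\Gamma_\parallel}{\bar\Gamma_{3/2}+\Gamma_{3/2}} .
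\end{equation}
Both bounds hold at each point of phase space and after integration, and both can be attained. For $n=2$ they are equalities.

\item \emph{Charged and neutral decays can be interchanged.} Take any allowed set of amplitudes. Interchange all $B^+$ and $B^0$ rates and CP asymmetries, with $K^+\leftrightarrow K^0$ and $\pi^+\leftrightarrow\pi^-$. The new values also come from an allowed set, with the same $R$.
\end{enumerate}

\subsection{Limits of the analysis}

Results 1, 3 and 4 refer to the SU(3) limit, and symmetry breaking is discussed in Sec.~IV\,D. We do not classify states containing an $\eta$ or additional $K\bar K$ pairs. Result 2 concerns only the amplitudes named in it. Measurements of other decays, such as $B^+\to K^+\bar K^0$, give information on the amplitudes which it leaves free.

\section{A flavor topology derivation with all final state interactions}

\subsection{The diagrams and the sum rule}

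The first fundamental theorem of invariant theory \cite{Weyl} states that invariant tensors of SU($N$) are built from Kronecker deltas and $\epsilon$ tensors. Our SU(3) amplitudes have equal numbers of quark and antiquark indices, so deltas suffice. The most general matrix element of $O_\pm(\bar q_1\bar q_2q_3)$ for a spectator $q_0$ is therefore a linear combination of the diagrams
\begin{equation}\label{diag}
t\left[(M_\sigma)_{q_0\bar q_1}(M_{\sigma'})_{q_3\bar q_2}\pm(M_\sigma)_{q_0\bar q_2}(M_{\sigma'})_{q_3\bar q_1}\right].
\end{equation}
Here $\sigma$ and $\sigma'$ are disjoint ordered chains of slots, $M_\sigma$ is the product of the matrices along the chain, and $t$ is a product of traces containing the remaining slots. An empty chain gives the unit matrix, and describes annihilation or a penguin contraction. Each coefficient includes all gluon exchanges and all rescattering with that flavor flow.

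In states with only pions and at most one kaon, the chains $(M_\sigma)_{u\bar d}$ and $(M_\sigma)_{u\bar s}$ for $\sigma=(j_1\dots j_r)$ reduce to
\begin{equation}
p(\sigma)=(\pi_{j_1}\cdots\pi_{j_r})_{12},\qquad
k(\sigma)=(\pi_{j_1}\cdots\pi_{j_{r-1}}K_{j_r})_1 .
\end{equation}
Both vanish for an empty chain, and $\Phi\,k(\sigma)=p(\sigma)$. Thus $\psi_\pm$ are arbitrary linear combinations of
\begin{equation}\label{D}
D_\pm=t\left[p(\sigma)k(\sigma')\pm k(\sigma)p(\sigma')\right].
\end{equation}
Applying $\Phi$ gives
\begin{equation}
\Phi D_-=0,\qquad \Phi D_+=2\,t\,p(\sigma)p(\sigma').
\end{equation}
The last expression is the diagram (\ref{diag}) for $O_+(\bar d\bar du)$. Hence $\Phi\psi_-=0$ and $\Phi\psi_+=R/x_d$, which proves result 1.

The equation $\Phi D_-=0$ is the content of the Pauli principle in this problem. Both chains start on $u$ quarks. When both antiquarks are also made identical, the antisymmetric operator drops out.

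For the converse we need spanning sets under isospin alone. A state with $I=I_3$ is the all-$u$ component of a covariant tensor with $2I$ doublet indices. By the same theorem for SU(2), it is a sum of products of closed pion loops and open pion chains, each chain ending on free indices or on kaons. The direction of a chain affects only its sign, because $\epsilon\pi\epsilon^{-1}=-\pi^T$. A chain between two free indices gives $p(\sigma)$, and one between a free index and a kaon gives $k(\sigma)$. Therefore
\begin{itemize}
\item[(a)] one-kaon states with $I=I_3=1/2$ are spanned by $t\,k(\sigma)$;
\item[(b)] $\KK$ is spanned by $t\,p(\sigma)k(\sigma')$;
\item[(c)] two-kaon states with $I=I_3=1$ are spanned by $t\,k(\sigma)k(\sigma')$.
\end{itemize}
In (c) a chain could also join the two kaons. This gives $\Pi_{12}(a_1b_2-a_2b_1)$, where $a=K_i$, $b=\Pi'K_j$, and $\Pi,\Pi'$ are products of pion matrices. It is already included, since
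\begin{equation}
\Pi_{12}(a_1b_2-a_2b_1)=a_1(\Pi b)_1-(\Pi a)_1b_1 .
\end{equation}

\subsection{The antisymmetric operator gives everything the sum rule permits}

We show that every $\psi\in\KK$ with $\Phi\psi=0$ is a combination of the diagrams $D_-$. The argument is an elementary version of the Koszul complex method of invariant theory \cite{Weyman}.

Extend $\Phi$ to states with any number of kaons by
\begin{equation}
\Phi=\sum_j(-1)^{\nu_j}\phi_j .
\end{equation}
Here $\phi_j$ makes the replacement in slot $j$ and annihilates a pion in that slot, and $\nu_j$ counts the kaons in earlier slots. This amounts to treating the kaon symbols as anticommuting. The extended $\Phi$ still commutes with $I_+$. The signs cancel all terms involving two different slots in the products below, so
\begin{equation}
\Phi^2=0,\qquad \Phi\Phi^\dagger+\Phi^\dagger\Phi=L\equiv\sum_j(\phi_j\phi_j^\dagger+\phi_j^\dagger\phi_j).
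\end{equation}
Each $K^+$ or $\pi^+$ contributes 1 to $L$, each $K^0$ or $\pi^0$ contributes $1/2$, and each $\pi^-$ contributes 0. Thus $L$ commutes with $\Phi$ and is invertible on states containing a kaon. Any such state $w$ with $\Phi w=0$ can then be written
\begin{equation}\label{exact}
w=\Phi\,(\Phi^\dagger L^{-1}w).
\end{equation}

\begin{enumerate}
\item By (\ref{exact}), $\psi=\Phi\Omega_0$ for a two-kaon state $\Omega_0$ with $I_3=1$.
\item Since $\Phi I_+\Omega_0=I_+\psi=0$, a second use of (\ref{exact}) gives $I_+\Omega_0=\Phi\Xi$. The state $\Xi$ has three kaons and $I_3=3/2$.
\item Every state with $I_3=3/2$ is obtained by raising one with $I_3=1/2$. Write $\Xi=I_+\Xi'$.
\item The state $\Omega=\Omega_0-\Phi\Xi'$ satisfies $I_+\Omega=0$ and $\Phi\Omega=\psi$. It has $I=I_3=1$, so by (c) it is a combination of the states $t\,k(\sigma)k(\sigma')$.
\item With anticommuting kaons, $\Phi[t\,k(\sigma)k(\sigma')]=t[p(\sigma)k(\sigma')-k(\sigma)p(\sigma')]=D_-$.
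\end{enumerate}
The diagrams $D_-$ therefore span exactly the kernel of $\Phi$ in $\KK$.

\subsection{The symmetric operator is not blocked in any state}

For two mesons of one octet, $\KK$ contains only $\pi_1^+K_2^++K_1^+\pi_2^+$, which is $D_+$. We now show that the diagrams $D_+$ span $\KK$ for every $n\ge3$. Write $a\equiv b$ when $a-b$ is a combination of diagrams $D_+$. This relation is preserved on multiplying by traces of additional pions. We must show that all the states (b) are $\equiv0$.

\emph{Three slots.} Put
\begin{equation}
[ijl]=p(i)k(jl)=\pi_i^+\left(\pi_j^0K_l^+/\sqrt2+\pi_j^+K_l^0\right).
\end{equation}
Since $p(jl)=(\pi_j^0\pi_l^+-\pi_j^+\pi_l^0)/\sqrt2$, we have $p(jl)k(i)=[lji]-[jli]$. The diagram $D_+$ with $\sigma=(i)$ and $\sigma'=(jl)$ then gives
\begin{equation}
[jli]\equiv[ijl]+[lji].
\end{equation}
The right side is symmetric in $i$ and $l$. So the class of $[jli]$ depends only on its first label, and we call it $a_j$. Adding $a_j\equiv a_i+a_l$ to $a_l\equiv a_i+a_j$ gives $a_i\equiv0$. Hence $p(i)k(jl)\equiv0$ and $p(jl)k(i)\equiv0$.

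\emph{Composite slots.} Replace one matrix $M_h$ by the commutator $[M_a,M_b]$ of two new ones. This means $\pi_h\to[\pi_a,\pi_b]$ and $K_h\to\pi_aK_b-\pi_bK_a$, and it turns each $D_+$ into a difference of two diagrams $D_+$. Repeating the substitution in the three-slot result gives
\begin{equation}\label{comp}
X_{12}\,(YK_l)_1\equiv0,\qquad [X,Y]_{12}\,K_l^+\equiv0 .
\end{equation}
Here $X$ and $Y$ are single pion matrices or nested commutators of them, in disjoint slots.

\emph{Reduction of a general state.} Traceless $2\times2$ matrices obey $XY=\frac12\tr(XY)+\frac12[X,Y]$. Using this repeatedly, any product of pion matrices becomes a sum of terms, each a product of factors $\tr(XY)$ times either the unit matrix or one matrix of type $X$. By (\ref{comp}), the only terms of (b) which remain are $t\,\pi_i^+K_l^+$. For $n=3$ these vanish, because $\tr\pi=0$. For $n\ge4$ each term of $t$ has a factor $\tr(XY)$. By the substitution above it is enough to treat four slots and the states
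\begin{equation}
e_{il}=\tr(\pi_a\pi_b)\,\pi_i^+K_l^+ .
\end{equation}
Insert the identity
\begin{equation}
[[\pi_a,\pi_i],\pi_b]=2\pi_a\tr(\pi_i\pi_b)-2\pi_i\tr(\pi_a\pi_b)
\end{equation}
in the second relation (\ref{comp}). It gives $e_{al}\equiv e_{il}$, so the class of $e_{il}$ depends only on $l$. Call it $e_l$. The diagram $D_+$ with $\sigma=(i)$ and $\sigma'=(l)$ gives $e_l+e_i\equiv0$ for every pair of slots. Applied to three different slots this forces $e_l\equiv0$, which completes the proof.

\subsection{Annihilation and penguin diagrams supply the remaining freedom}

Given $N$ and $\bar N$ satisfying (\ref{SR}), solve (\ref{N}):
\begin{equation}
\psi_+=\frac{\bar yN-y\bar N}{x\bar y-\bar xy},\qquad
\psi_-=\frac{x\bar N-\bar xN}{x\bar y-\bar xy}.
\end{equation}
The sum rule says that $\Phi\psi_-=0$. By the two preceding subsections, both $\psi_+$ and $\psi_-$ can be built from diagrams. The pion amplitude $x_d\Phi\psi_+$ is then the prescribed $R$.

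The $I=1/2$ states are adjusted with two further types of diagram, neither of which contributes to $N$ or $R$.
\begin{itemize}
\item The annihilation diagram is (\ref{diag}) with $\sigma$ empty. For flavors $\bar u\bar su$ it adds $t\,k(\sigma')$ to $\Psi_u$ and nothing to $\Psi_d$. Removing the traces of $O_\pm$ adds only $\Delta I=0$ terms. With coefficients $\alpha_\pm$, the diagram is weighted by $x\alpha_++y\alpha_-$ in $B$ decay and by $\bar x\alpha_++\bar y\alpha_-$ in $\bar B$ decay.
\item The penguin diagram $t\,(M_\sigma)_{q_0\bar s}$ adds $t\,k(\sigma)$ to $\Psi_u$ and its isospin partner to $\Psi_d$. With coefficients $\beta_{u,c}$, its weights are $\lambda_u\beta_u+\lambda_c\beta_c$ and $\bar\lambda_u\beta_u+\bar\lambda_c\beta_c$.
\end{itemize}
By (\ref{dets}) the four weights are independent, and by (a) these diagrams span all $I=1/2$ states. This proves result 2.

Result 3 follows. If a combination of amplitudes is sensitive to an $I=1/2$ state, or to a state in the kernel of $\Phi$, its value can be changed in $B$ decay while $\bar B$ decay is held fixed. Otherwise it is a function of $\Phi N$, and $|x|=|\bar x|$ makes its modulus CP symmetric.

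We show next that $\Phi$ maps $\KK$ onto $\PP$. The number of such combinations is thus the number of $I=2$ multiplets of $n$ pions, as listed in the table. Finally, every charge mode of $B^+$ decay occurs in some $t\,k(\sigma)$: pair $\pi^+$ with $\pi^-$ and $\pi^0$ with $\pi^0$ in traces, and put the remaining pions in the chain. So no single mode is protected, and by isospin reflection the same is true for $B^0$.

\subsection{The exact suppression factor}

Take a normalized $v\in\PP$. The adjoint $\Phi^\dagger$ acts on one slot at a time by $\pi^+\to K^+$, $\pi^0\to-K^0/\sqrt2$ and $\pi^-\to0$. Its commutator $G=[I_+,\Phi^\dagger]$ acts by $\pi^+\to0$, $\pi^0\to K^+/\sqrt2$ and $\pi^-\to K^0$, and $G$ commutes with $I_+$.

States with the kaon in different slots are orthogonal. A pion of charge $Q$ therefore contributes $(1+Q)/2$ to $\|\Phi^\dagger v\|^2$ and $(1-Q)/2$ to $\|Gv\|^2$. The total charge is 2, so
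\begin{equation}
\|\Phi^\dagger v\|^2=\frac{n+2}2,\qquad \|Gv\|^2=\frac{n-2}2 .
\end{equation}
The state $\Phi^\dagger v$ has $I_3=3/2$, with $I_+\Phi^\dagger v=Gv$ and $I_+Gv=0$. It thus contains only $I=3/2$ and $I=5/2$. On its $I=5/2$ part, $I_+$ multiplies the squared norm by 5. Its part in $\KK$ consequently has squared norm
\begin{equation}
\frac{n+2}2-\frac15\cdot\frac{n-2}2=\frac{2(n+3)}5 .
\end{equation}
This is the same for all $v$. So the map $\Phi:\KK\to\PP$ is onto, and on the orthogonal complement of its kernel it multiplies squared norms by $2(n+3)/5$.

Split $N=N_\parallel+N_\perp$, with $N_\perp$ in the kernel and $N_\parallel$ orthogonal to it. The sum rule gives
\begin{equation}
\|N_\parallel\|^2=\|\bar N_\parallel\|^2=\frac5{2(n+3)}\left|\frac x{x_d}\right|^2\|R\|^2 .
\end{equation}
With (\ref{rates}) this becomes
\begin{equation}
\Gamma_{3/2}=\Gamma_\parallel+\|N_\perp\|^2/3,\qquad
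\bar\Gamma_{3/2}=\Gamma_\parallel+\|\bar N_\perp\|^2/3 ,
\end{equation}
which implies (\ref{kappa}) and (\ref{cpb}). By result 2, $N_\perp$ and $\bar N_\perp$ are arbitrary. Choosing $N_\perp=0$ saturates both bounds. For two mesons of one octet the kernel is zero. This proves result 4.

The same derivation applies to the tree contributions alone, with $x/x_d$ replaced by $V_{us}/V_{ud}$.

\subsection{Interchange of the spectators, CPT and unitarity}

The rotation $\rho=e^{-i\pi I_2}$ interchanges $K^+$ with $K^0$ and $\pi^+$ with $\pi^-$, up to signs. It sends $N_{1/2}\to-N_{-1/2}$ and $N_{-1/2}\to N_{1/2}$. The states
\begin{equation}
\Psi_u'=\rho\Psi_d,\qquad \Psi_d'=-\rho\Psi_u
\end{equation}
therefore have the form (\ref{iso}) with the same $N$ and with new $I=1/2$ parts. Make the same change in the CP conjugate decays. The new amplitudes are allowed by result 2, which proves result 5.

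CPT and unitarity relate CP violation in different channels \cite{CPT}. They add no restriction here, as long as the other open channels are left unspecified. To see this, divide phase space into finitely many cells, and fix an SU(3) representation and a parity. The reduced amplitudes of the four operators in (\ref{H}) form vectors $v_\alpha$ in channel space. The requirement on them is $v_\alpha=Sv_\alpha^*$, with a symmetric unitary strong $S$ matrix.

Choose $\mu$ larger than every eigenvalue of the matrix $v_\alpha^\dagger v_\beta$. Give the operators amplitudes $w_\alpha$ in other channels such that
\begin{equation}
w_\alpha^\dagger w_\beta=\mu\,\delta_{\alpha\beta}-v_\alpha^\dagger v_\beta .
\end{equation}
This is possible because the right side is a positive matrix. The enlarged vectors, divided by $\sqrt\mu$, are orthonormal and can be taken as columns of a unitary matrix $U$. Then $S=UU^T$ is symmetric and unitary, and each enlarged vector satisfies the requirement.

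\section{Consequences for two, three and four mesons}

The operator $\Phi$ is the upper component of an isospinor, and $\langle\frac32\,\frac12;\frac12\,\frac12|2\,1\rangle=\sqrt3/2$. With (\ref{iso}), the sum rule can therefore be stated for physical charged decays:
\begin{equation}\label{phys}
\left[\Phi\Psi_u\right]_{I=2}=\frac x{x_d}\left[\text{final state of }B^+\to n\pi\right]_{I=2}.
\end{equation}
The state $\Phi\Psi_u$ and the pion final state both contain only $I=1$ and $I=2$.

\subsection{$B\to K\pi$ and the origin of the factor 4}

For $n=2$, eq.~(\ref{phys}) is the known relation \cite{GRL,NR}
\begin{equation}\label{two}
\sqrt2A(K^+\pi^0)-A(K^0\pi^+)=\frac x{x_d}\sqrt2A(\pi^+\pi^0).
\end{equation}
Ref.~\cite{Lipkin} has no tree amplitude in $K^0\pi^+$ and half the $\pi^+\pi^0$ tree amplitude in $K^+\pi^0$. This corresponds to $\kappa_2=1/4$, whereas (\ref{two}) gives $\kappa_2=1$. Symmetry first permits a factor $1/4$ for $n=17$.

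The missing half of the amplitude is easily located. The tree diagram produces $K^+M_{u\bar u}$, with
\begin{equation}
M_{u\bar u}=\frac{V_{10}}{\sqrt2}+\frac{V_{00}}{\sqrt6},\qquad
V_{10}=\frac{\pi^0+\sqrt3\,\eta_8}2,\qquad V_{00}=\frac{\sqrt3\,\pi^0-\eta_8}2 .
\end{equation}
The states $K^+V_{10}$ and $K^+V_{00}$ have V-spin 2 and 1. Each contributes $1/(2\sqrt2)$ to the $K^+\pi^0$ amplitude. Ref.~\cite{Lipkin} discards the second by requiring even generalized G parity. But a $uu$ pair and a $\bar u\bar s$ pair, each with V-spin 1, form an equal mixture of V-spins 2 and 1, and nothing forbids the latter. Its isospin analog is the observed decay $B^+\to\pi^+\eta$.

By result 2, the triangle inequalities from (\ref{two}) and its CP conjugate are the only constraints on the charged rates. As an illustration take the branching ratios $23.9$, $13.2$ and $5.3$, in units of $10^{-6}$, for $K^0\pi^+$, $K^+\pi^0$ and $\pi^+\pi^0$ \cite{PDG}. Take also $A_{CP}(K^0\pi^+)=0$ and $\gamma=66^\circ$, so that $|x/x_d|\approx0.22$. For each charge, twice the $K^\pm\pi^0$ branching ratio must lie between $(4.89-0.71)^2$ and $(4.89+0.71)^2$. The average of the two is $26.4$. Every value in the range
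\begin{equation}
|A_{CP}(B^+\to K^+\pi^0)|\le0.19
\end{equation}
is then allowed, which reaches more than twice the neutral asymmetry. Two vector mesons obey the same Bose constraint, and a large CP asymmetry has in fact been observed in $B^+\to\rho^0K^{*+}$ \cite{LHCb}.

\subsection{Two null tests in $B^\pm\to K\pi\pi$}

Let $f_{ijl}$ be the amplitude for $B^+\to K^+\pi^+\pi^-$, and $g_{ijl}$ that for $B^+\to K^0\pi^+\pi^0$. In each case the mesons carry the momenta $p_i,p_j,p_l$ in the order written.

The $I=I_3=1$ states of three pions are spanned by $\pi_i^+\tr(\pi_j\pi_l)$. All of them cancel in
\begin{equation}
Z=A(\pi_1^+\pi_2^+\pi_3^-)-A(\pi_1^+\pi_2^0\pi_3^0)-A(\pi_1^0\pi_2^+\pi_3^0).
\end{equation}
The same combination of the coefficients of $\Phi\Psi_u$ is
\begin{equation}
W=f_{123}+f_{213}-A(K_1^+\pi_2^0\pi_3^0)-A(\pi_1^0K_2^+\pi_3^0)+\frac{g_{213}+g_{312}+g_{123}+g_{321}}{\sqrt2}.
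\end{equation}
The absence of $I=5/2$ gives
\begin{equation}
A(K_i^+\pi_j^0\pi_l^0)=\frac{f_{ijl}+f_{ilj}}2+\frac{g_{ijl}+g_{ilj}}{\sqrt2}.
\end{equation}
Eliminating the mode with two neutral pions, we obtain
\begin{equation}\label{W}
W=\frac{f_{123}-f_{132}+f_{213}-f_{231}}2+\frac{g_{312}+g_{321}-g_{132}-g_{231}}{\sqrt2}=\frac x{x_d}\,Z .
\end{equation}
It follows that at every point of the Dalitz plot
\begin{equation}
|\bar W|=|W|,\qquad \frac{\bar W}W=\frac{\bar x}x=\frac{e^{-i\gamma}-q_+}{e^{i\gamma}-q_+}.
\end{equation}

Eq.~(\ref{W}) singles out slot 3. The three possible choices of this slot give three amplitudes which sum to zero, and so form the mixed representation of the permutation group. By result 3 there is no other null combination. The test requires amplitude analyses of both decays. Their relative phase is fixed by the common intermediate state $K^{*0}\pi^+$.

\subsection{Six null tests in $B^\pm\to K\pi\pi\pi$, and higher multiplicities}

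For $n=4$ all six tests can be made without modes containing more than one $\pi^0$. A four-pion state of charge 1 with $I\le2$ is determined by its $\pi^+\pi^+\pi^-\pi^0$ amplitudes. If these vanish, it has only four amplitudes $c_j$, with a $\pi^+$ in slot $j$ and $\pi^0$ elsewhere. It is annihilated by $I_+^2$, so any three of the $c_j$ sum to zero and all of them vanish. The $\pi^+\pi^+\pi^-\pi^0$ coefficients of $\Phi\Psi_u$ in turn involve only $K^+\pi^+\pi^-\pi^0$ and $K^0\pi^+\pi^+\pi^-$.

One of the six is a triangle. Let $A_s$ denote an amplitude averaged over all permutations of the momenta. Totally symmetric states of four pions have even isospin, so (\ref{phys}) gives
\begin{equation}
2A_s(K^+\pi^+\pi^-\pi^0)-\frac1{\sqrt2}A_s(K^0\pi^+\pi^+\pi^-)=\frac x{x_d}\,A_s(\pi^+\pi^+\pi^-\pi^0).
\end{equation}

For any $n$ there is exactly one totally symmetric state in $\KK$. There is one in $\PP$ when $n$ is even and none when $n$ is odd. The totally symmetric $I=3/2$ amplitude is therefore protected from CP violation if and only if $n$ is even. The success of the argument for $K\pi$ and its failure for $K\pi\pi$ are the first two cases of this rule.

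\subsection{Effects of SU(3) breaking}

At first order the strange quark mass inserts the matrix ${\rm diag}(0,0,1)$ on one flavor line. Put it on the antiquark line which ends on the chain $\sigma'$ in (\ref{diag}). This selects the single term $t\,p(\sigma)k(\sigma')$ of (\ref{D}), for either operator, and contributes nothing to $R$. By (b) these terms span $\KK$.

Thus $N$ and $\bar N$ receive arbitrary independent corrections, and no part of (\ref{SR}) is protected at first order. The null tests carry the usual SU(3) uncertainty. Near narrow resonances they should be applied to the resonance amplitudes, since the $K^*$ and $\rho$ bands lie at different places in the Dalitz plot. Symmetry breaking only enlarges the allowed set, so result 5 survives with isospin alone.

\section{Comparison with other approaches}

The idea that the identity of the two $u$ quarks should be taken seriously is Lipkin's \cite{Lipkin}. It does lead to a selection rule, $\Phi\psi_-=0$. This rule removes the antisymmetric operator from certain $I=3/2$ amplitudes, and it does so equally in charged and neutral decays.

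The two-body sum rule is due to Gronau, Rosner and London \cite{GRL}, with electroweak penguins included by Neubert and Rosner \cite{NR} and by Gronau, Pirjol and Yan \cite{GPY}. Gronau \cite{GronauVP} treated two mesons from different octets, the one case outside our results. There $D_+$ spans only the symmetric state, and the antisymmetric state has the single weak phase of $y$. Result 1 extends these arguments in a direct way. The main new results are the converse for $n\ge3$, the classification which follows from it, and the sharp bounds (\ref{kappa}) and (\ref{cpb}).

The isospin analysis of $K\pi\pi$ goes back to ref.~\cite{LNQS}, and SU(3) decompositions are available for the totally symmetric and antisymmetric states \cite{PPP}. Imbeault, Rey-Le Lorier and London \cite{IRL} related individual electroweak penguin diagrams to tree diagrams in the totally symmetric state, and found no exact relation for the mixed states. Eq.~(\ref{W}) shows that the mixed states do have one, when amplitudes with symmetric and antisymmetric pion pairs are combined. They are the only three-body states in which a measurable combination of amplitudes has a single weak phase.

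The determination of CKM parameters from the $I=3/2$ $K^*\pi$ amplitude \cite{CPS} requires an estimate of the matrix element of $O_-$. This matrix element cancels in $W$ over the whole Dalitz plot. For vector resonances $W$ reduces to the sum of $K^*\pi$ and $K\rho$ amplitudes in ref.~\cite{GronauVP}.

It has recently been argued \cite{isoETR} that isospin alone gives relations between trees and electroweak penguins in $B\to K\pi$, and that these make Gronau's sum rule for CP asymmetries \cite{Gronau05} exact. We do not find this. Both $O_+$ and $O_-$ have $\Delta I=1$ parts, and their weak phases differ. The violation of that sum rule contains the interference of $N$ with the $\Delta I=1$ part of the $I=1/2$ amplitudes. By result 2 the latter is independent in $B$ and $\bar B$ decay even in the SU(3) limit.

The amplitudes left free by result 2 must be measured or calculated. This is what global fits with factorizable symmetry breaking \cite{fits} aim to do. In particular the smallness of $A_{CP}(K^+\pi^0)$ reflects the strong phase of the $I=3/2$ amplitude relative to the penguin \cite{GR07}, which the symmetries do not fix.

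\section{Conclusion}

For $B$ decays to a kaon and any number of pions, the sum rule (\ref{SR}) is all that SU(3) and the statistics of quarks and mesons add to isospin. It forbids CP violation in one combination of amplitudes for each $I=2$ state of $n$ pions, and nowhere else. It gives two null tests for $K\pi\pi$ and six for $K\pi\pi\pi$, and it fixes the minimum $I=3/2$ rate through the factor $5/(n+3)$.

We have not explained the small asymmetries observed in $B^\pm\to K\pi$. We have shown that these symmetries alone cannot explain them, since they are equally consistent with CP violation in the charged decays and none in the neutral ones.

\end{document}
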